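\documentclass[12pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{S^{d-1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[Congruent Spheres of Codimension Two]{The Directional Triangle Operator and Unions of Congruent Spheres of Codimension Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study averages over spheres of codimension two in $\R^d$, $d\ge3$, whose radius is fixed and whose orientation is free. Palsson and Sovine asked about the maximal operator $S_*$ of this type that arises from equilateral triangles. We show that $S_*$ is bounded on no $L^p$ with $p<\infty$, and that for $p\ge\frac{2d}{d-2}$ its critical Sobolev exponent is $\frac1{2p}$. We also find the least possible dimension of the union of a $t$-dimensional family of such spheres, for every $t\ge d-1$. In particular, a family of unit circles in $\R^3$ of dimension greater than $\frac72$ covers a set of positive volume, and $\frac72$ cannot be lowered.
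\end{abstract}

\maketitle

\section{Introduction}

Averages over spheres of codimension one are well understood, and so are unions of such spheres. The maximal theorems of Stein \cite{Stein} and Bourgain \cite{Bourgain} imply that a set containing a sphere about every point has positive measure; see also Marstrand \cite{Marstrand}. More generally, a family of spheres of Hausdorff dimension greater than one has a union of positive measure. This is due to Wolff \cite{Wolff} in the plane, and to Mitsis \cite{Mitsis} and Oberlin \cite{Oberlin} in higher dimensions. A sphere of codimension two has an orientation as well as a center and a radius, and the orientation supplies $d-1$ further parameters.

Such spheres appear in the work of Palsson and Sovine \cite{PS} on the operator $T(f,g)(x)$ that averages over unit equilateral triangles with a vertex at $x$. Once the second vertex $x-u$ is chosen, the third ranges over a $(d-2)$-sphere of radius $\frac{\sqrt3}2$, centered at $x-\frac12u$ and orthogonal to $u$. Write $S_u(g)(x)$ for the average of $g$ over this sphere. Then $T$ is majorized by the product of a spherical average of $|f|$ and
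\[
S_*(g)(x)=\sup_{u\in\Sp}|S_u(g)(x)|.
\]
Palsson and Sovine proposed this as an analogue of the Jeong--Lee majorization \cite{JL}, and left the boundedness of $S_*$ open. Later bounds for $T$ and its maximal version, by Cook, Lyall and Magyar \cite{CLM}, Iosevich, Palsson and Sovine \cite{IPS}, and Iosevich, Palsson and Pham \cite{IPP}, were obtained by other routes.

We normalize the radius to be one. For $(z,u)\in\R^d\times\Sp$ let
\[
\Sigma(z,u)=\{z+\omega:\ \omega\perp u,\ |\omega|=1\},
\]
and let $A_ug(z)$ be the average of $g$ over $\Sigma(z,u)$. For $c\ge0$ set
\[
M_cg(x)=\sup_{u\in\Sp}|A_ug(x-cu)|.
\]
Up to a dilation, $S_*=M_{1/\sqrt3}$. Other triangles give other values of $c$, and $M_0$ is the maximal average over all such unit spheres centered at $x$. Throughout, $d\ge3$, and $W^{s,p}$ is the Bessel potential space.

\begin{theorem}\label{t:max}
Let $\frac{2d}{d-2}\le p<\infty$.
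\begin{enumerate}
\item If $c>0$, then $M_c$ is bounded from $W^{s,p}(\R^d)$ to $L^p(\R^d)$ for $s>\frac1{2p}$, and unbounded for $s<\frac1{2p}$.
\item $M_0$ is bounded from $W^{s,p}(\R^d)$ to $L^p(\R^d)$ if and only if $s>0$.
\end{enumerate}
The negative statements hold for every $1\le p<\infty$.
\end{theorem}

Our main geometric result concerns arbitrary families of these spheres. Define
\[
\Phi(t)=\begin{cases}t,& 0\le t\le d-1,\\[1mm] \frac12(t+d-1),& d-1\le t\le d,\\[1mm] t-\frac12,& t\ge d.\end{cases}
\]

\begin{theorem}\label{t:union}
Let $\F\subset\R^d\times\Sp$ be a Borel set with $\dimH\F=t$, and let $E=\bigcup_{(z,u)\in\F}\Sigma(z,u)$.
\begin{enumerate}
\item If $t>d+\frac12$, then $E$ has positive Lebesgue measure.
\item If $t\le d+\frac12$, then $\dimH E\ge\Phi(t)$.
\item For every $t\in[d-1,d+\frac12]$ there is a compact $\F$ of dimension $t$ for which $E$ has measure zero and $\dimH E=\Phi(t)$.
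\end{enumerate}
\end{theorem}

If the radii are allowed to vary, the threshold for positive measure is at least $d+1$. To see this, take all the codimension-two spheres lying on a family of concentric hyperspheres whose radii form a null set of dimension one. The threshold $d+\frac12$ is thus a feature of congruent spheres.

\begin{corollary}\label{c:nik}
Suppose that for every $x\in\R^d$ there is a $u\in\Sp$ with $\Sigma(x-cu,u)\subset E$. If $c=0$, then $\dimH E=d$. If $c>0$, then $\dimH E\ge d-\frac12$, and equality holds for some closed set $E$.
\end{corollary}

For example, a subset of $\R^3$ that contains a unit circle centered at every point has dimension $3$. If the circles are instead the circles of third vertices of equilateral triangles, the least possible dimension is $\frac52$.

\begin{remark}
Theorem \ref{t:max} shows that the majorization by $S_*$ cannot be combined with an $L^p$ bound for $S_*$. We do not address the conjecture of \cite{PS} on $T$ itself. We also leave open the endpoint $s=\frac1{2p}$, the optimal range of $p$, and the sharp form of Theorem \ref{t:union} for $t<d-1$.
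\end{remark}

\subsection*{Novel contributions of this work:}
The closest earlier results that we know treat dilates of a fixed space curve \cite{PrS,HKLO}, multi-parameter families of plane curves \cite{LLO,CGY,Zahl}, or Nikodym problems for hyperspheres \cite{CDK}. Here the only parameter besides translation is a rotation, and the new point is to find exactly how much smoothing it provides. For fixed $u$, the operator $A_u$ gains $\frac{d-2}p$ derivatives on $L^p$. We show that averaging in $u$ gains a further $\frac1{2p}$, and no more. The curvature behind this gain degenerates at frequencies orthogonal to $u$, and we follow the degeneration at every scale.

The passage from local smoothing to unions of spheres is Wolff's \cite{Wolff}. Our one deep input is the decoupling theorem of Bourgain and Demeter \cite{BD}. We apply it repeatedly on small boxes, in the manner of Pramanik and Seeger \cite{PrS} and of Beltran, Hickman and Sogge \cite{BHS}.

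\subsection*{Overview of results:}
All the positive results follow from one estimate.

\begin{theorem}\label{t:weight}
Let $\frac{2d}{d-2}\le p<\infty$, $0<t\le 2d-1$, and $\eps>0$. Let $\nu$ be a Borel measure on $\R^d\times\Sp$ that gives mass at most $r^t$ to each ball of radius $r\le1$. If $\lambda\ge1$ and $\widehat g$ is supported in $\{\lambda/2\le|\xi|\le2\lambda\}$, then
\[
\int|A_ug(z)|^p\,d\nu(z,u)\lesssim \lambda^{d-\Phi(t)+\eps}\|g\|_p^p .
\]
If the projection of $\nu$ to $\R^d$ is at most a constant times Lebesgue measure, then the factor $\lambda^{d-\Phi(t)+\eps}$ can be replaced by $\lambda^\eps$.
\end{theorem}

Section \ref{s:ft} records the multiplier of $A_u$. Section \ref{s:piece} treats a piece on which the components of $\xi$ along $u$ and orthogonal to $u$ have fixed sizes. Section \ref{s:sum} sums these pieces and proves Theorem \ref{t:weight}. Sections \ref{s:max} and \ref{s:union} contain the applications and the examples. A computation with the phase is deferred to Appendix \ref{a:phase}.

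\section{The Fourier Transform of the Surface Measure}\label{s:ft}

For $u\in\Sp$ and $\xi\in\R^d$ write
\[
b=b(u,\xi)=\xi\cdot u,\qquad a=a(u,\xi)=|\xi-bu|,\qquad e=e(u,\xi)=\frac{\xi-bu}{a}.
\]
Both $a$ and $b$ are Lipschitz in $u$ with constant $O(|\xi|)$. The multiplier of $A_u$ is $m(a(u,\xi))$, where $m$ is the Fourier transform of the normalized measure on $S^{d-2}$. For $r\gtrsim1$,
\[
m(r)=e^{ir}m_+(r)+e^{-ir}m_-(r),\qquad |m_\pm^{(j)}(r)|\lesssim_j r^{-\frac{d-2}2-j}.
\]
Let $A_u^\pm$ have multiplier $e^{\pm ia}m_\pm(a)$. We apply it only where $a\gtrsim1$. From now on $p$ is fixed as in Theorem \ref{t:weight}, and implicit constants may depend on $d$, $p$, $c$ and $\eps$.

\begin{lemma}\label{l:fixed}
Fix $u$, $R\gtrsim1$ and $R^{-1/2}\lesssim\theta\le1$. Suppose that $a(u,\xi)\sim R$ on $\spt\widehat g$.
\begin{enumerate}
\item We can write $g=\sum_jg_j$ with $\spt\widehat g_j\subset\spt\widehat g$ and $\sum_j\|g_j\|_p^p\lesssim\|g\|_p^p$, so that $e(u,\cdot)$ maps the sets $\spt\widehat g_j$ into boundedly overlapping caps of radius $\theta$.
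\item If $e(u,\cdot)$ maps $\spt\widehat g$ into a cap of radius $O(\theta)$, then
\[
\|A_u^\pm g\|_p^p\lesssim\theta^{(d-2)(p-2)}R^{-(d-2)}\|g\|_p^p.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use a smooth partition of unity in $e$, times a cutoff to $a\sim R$. These multipliers have bounded overlap and are uniformly bounded on $L^\infty$. Interpolate between $L^2$ and $L^\infty$.

For (2), insert such a cutoff in the multiplier of $A_u^\pm$. The $L^2$ norm is $O(R^{-(d-2)/2})$. For $L^\infty$, follow \cite{SSS} and split the cap into $O((\theta R^{1/2})^{d-2})$ caps of radius $R^{-1/2}$. On the cap with center $e_*$, the multiplier is $e^{\pm i\xi\cdot e_*}R^{-(d-2)/2}$ times a normalized bump on a box in $u^\perp$ with sides $R\times R^{1/2}\times\dots\times R^{1/2}$. So the $L^\infty$ norm is $O(\theta^{d-2})$. Interpolate again.
\end{proof}

We use the decoupling theorem for the cone \cite[Theorem 1.2]{BD}, combined with H\"older's inequality, in the following form. Let $K\ge1$. Suppose that the functions $G_j$ on $\R^d$ have Fourier supports within $O(K^{-2})$ of the sectors
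\[
\{b\,(1,\tfrac12|\zeta|^2,\zeta):\ |b|\sim1,\ \zeta\in Z_j\},
\]
where the $Z_j$ are boundedly overlapping balls of radius $O(K^{-1})$ in a bounded subset of $\R^{d-2}$. Then, for $p\ge\frac{2d}{d-2}$,
\begin{equation}\label{e:BD}
\Big\|\sum_jG_j\Big\|_p^p\lesssim K^{\kappa+\eps}\sum_j\|G_j\|_p^p,\qquad \kappa=(d-2)p-2d+2 .
\end{equation}

We call an error \emph{negligible} if it is $O(\lambda^{-N})\|g\|_p$ for every $N$. Negligible errors arise below in one way. We cut off a Fourier transform in the $u$ variables beyond $\lambda^\eps$ times its natural scale. By integration by parts, the part removed is a multiplier in $\xi$, supported in $|\xi|\lesssim\lambda$, of size $O(\lambda^{-N})$ and rapidly decreasing in the rescaled $u$ variables. Each $\xi$ derivative costs only a fixed power of $\lambda$, so its kernel is $O(\lambda^{-N}(1+|z|)^{-d-1})$.

\section{$L^p$ Bounds for a Single Piece}\label{s:piece}

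\begin{proposition}\label{p:piece}
Let $0<\sigma\le1$, and let $R$ and $H$ satisfy
\[
\sigma\lambda\lesssim R\lesssim\lambda,\qquad \sigma\lambda\lesssim H\lesssim\lambda,\qquad \sigma H\gtrsim1.
\]
Let $B\subset\Sp$ be a ball of radius $\sim\sigma$. Suppose that
\begin{equation}\label{e:size}
|\xi|\sim\lambda,\qquad a(u,\xi)\sim R,\qquad|b(u,\xi)|\sim H
\end{equation}
for all $u\in B$ and $\xi\in\spt\widehat g$. Then
\[
\int_B\|A_ug\|_p^p\,du\lesssim\lambda^{\eps}\,\frac{|B|}{\sigma H\,R^{d-2}}\,\|g\|_p^p .
\]
\end{proposition}

Lemma \ref{l:fixed} gives this bound without the factor $(\sigma H)^{-1}$. The hypotheses imply
\begin{equation}\label{e:rel}
\sigma H\lesssim R,\qquad \sigma R\lesssim H .
\end{equation}
It suffices to treat $A_u^\pm$, to assume that $\lambda$ is large, and to obtain a loss $\lambda^{O(\eps)}$. Put
\[
K=\lambda^{\eps},\qquad \tau=K^{-3}.
\]
The induction below has $O(1/\eps)$ steps and never moves $u$ farther than $O(\tau\sigma)$ from $B$. Hence \eqref{e:size} holds at all points that occur.

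\subsection*{Defining the boxes}
Let $u_0,e_0$ be orthonormal, and let $\pi$ be the projection onto $\{u_0,e_0\}^\perp$. For $w\in\R$ and small $v\in\{u_0,e_0\}^\perp$ set
\[
u_w=u_0\cos w+e_0\sin w,\qquad e_w=-u_0\sin w+e_0\cos w,\qquad u(w,v)=\sqrt{1-v\cdot v}\;u_w+v .
\]
For $\theta\le\theta_0$, where $\theta_0$ is a small constant, define the box
\[
U(u_0,e_0,\theta)=\{u(w,v):\ |w|\le\tau\sigma,\ |v|\le\tau\sigma\theta\}.
\]
Say that $g$ is \emph{adapted} to this box if \eqref{e:size} holds at $u_0$ and $|e(u_0,\xi)-e_0|\le\theta$ on $\spt\widehat g$. Let $D(\theta)$ be the least constant such that
\[
\int_U\|A_u^\pm g\|_p^p\,du\le D(\theta)\,|U|\,\|g\|_p^p
\]
whenever $g$ is adapted to a box $U$ with parameter $\theta$.

We record how $e(u,\xi)$ varies over the doubled box $2U$. There $a(u,\xi)=(1+O(\tau))a(u_0,\xi)$, and $|bv|\lesssim H\tau\sigma\theta\lesssim\tau\theta R$. Therefore
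\begin{equation}\label{e:osc}
\pi e(u,\xi)=\frac{\pi\xi-bv}{a(u,\xi)}=\pi e(u_0,\xi)+O(\tau\theta),\qquad u\in2U .
\end{equation}
Also $e(u,\xi)\cdot e_w=\xi\cdot e_w/a>\frac12$. On the unit vectors of $u^\perp$ with this property, $\pi$ is bi-Lipschitz. In particular $|e(u,\xi)-e_w|\lesssim\theta$, and Lemma \ref{l:fixed} gives
\begin{equation}\label{e:base}
D(\theta)\lesssim\theta^{(d-2)(p-2)}R^{-(d-2)},\qquad\theta\gtrsim R^{-1/2}.
\end{equation}

We also need a covering device. Let $V\subset\Sp$, and let $h$ be a function such that, for each $u\in V$, \eqref{e:size} holds on $\spt\widehat h$ and $e(u,\spt\widehat h)$ has diameter at most $\vartheta\le\theta_0$. Fix $\xi_*\in\spt\widehat h$ and use polar coordinates on $\Sp$ with pole $\xi_*/|\xi_*|$. The meridian through $u$ has tangent $e(u,\xi_*)$. The distance from $u\in V$ to the poles is $\sim R/\lambda\gtrsim\sigma$.

We can therefore tile a neighborhood of $V$ by polar rectangles whose length along the meridians is a small multiple of $\tau\sigma$, and whose width is a small multiple of $\tau\sigma\vartheta$. A rectangle containing $u_1\in V$ lies in $U(u_1,e(u_1,\xi_*),\vartheta)$ and has comparable measure, and $h$ is adapted to this box. If $V^+$ is the union of the rectangles that meet $V$, then
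\begin{equation}\label{e:cover}
\int_V\|A_u^\pm h\|_p^p\,du\lesssim D(\vartheta)\,|V^+|\,\|h\|_p^p .
\end{equation}

\subsection*{One decoupling step}

\begin{lemma}\label{l:step}
If $K^3(\sigma H)^{-1/2}\le\theta\le\theta_0$, then, for every $N$,
\[
D(\theta)\lesssim K^{\kappa+\eps}D(C\theta/K)+O(\lambda^{-N}).
\]
\end{lemma}

\begin{proof}
Let $g$ be adapted to $U=U(u_0,e_0,\theta)$. Decompose $g=\sum_jg_j$ by Lemma \ref{l:fixed}(1), at the point $u_0$ and the angular scale $\theta/K$. Let $\chi$ be a bump function equal to one on $U$ and supported in $2U$, and set
\[
G_j(z,w,v)=\chi(w,v)\,A^\pm_{u(w,v)}g_j(z\mp e_w).
\]
The translation by $e_w$ does not affect $L^p$ norms in $z$. With it, the multiplier becomes
\[
\chi\, m_\pm(a)\,e^{\pm i\psi},\qquad \psi(w,v)=a(u(w,v),\xi)-\xi\cdot e_w .
\]

We prove the following facts in Appendix \ref{a:phase}. For a small constant $\eps_1$, the functions $a$ and $\psi$ extend holomorphically to $|w|<\eps_1\sigma$, $|v|<\eps_1\sigma\theta$. On this region
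\begin{equation}\label{e:holo}
|a-a(u_0,\xi)|\lesssim\sigma H,\qquad|\psi-\psi(0,0)|\lesssim\theta^2\sigma H .
\end{equation}
Moreover, with $b_0=\xi\cdot u_0$ and $e=e(u_0,\xi)$,
\begin{equation}\label{e:grad}
\partial_w\psi(0,0)=b_0(1-e\cdot e_0),\qquad\nabla_v\psi(0,0)=-b_0\,\pi e .
\end{equation}

Rescale $U$ to a unit box. The region of holomorphy then has size $\sim\tau^{-1}$. By Cauchy's estimates, on $2U$ the difference between $\psi$ and its first-order Taylor polynomial has all derivatives $O(\Lambda)$, where
\[
\Lambda=\tau^2\theta^2\sigma H\ge1 .
\]
All derivatives of $\chi\,m_\pm(a)$ are $O(1)$. So, in the rescaled variables, the Fourier transform of the multiplier is negligible outside a ball of radius $K\Lambda$ about the rescaled value of $\pm\nabla\psi(0,0)$.

Let $(\alpha_w,\alpha_v)$ be dual to $(w,v)$, and recall that $K\tau=K^{-2}$. Up to a negligible error, the Fourier transform of $G_j$ is supported where $\xi\in\spt\widehat g_j$ and
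\[
|\alpha_w\mp b_0(1-e\cdot e_0)|\lesssim K^{-2}\theta^2H,\qquad|\alpha_v\pm b_0\pi e|\lesssim K^{-2}\theta H .
\]
Put $\zeta=\theta^{-1}\pi e$ and $h=\theta^{-2}(1-e\cdot e_0)$. Since $|e|=1$, we have $|\zeta|^2=2h-\theta^2h^2$. The point
\[
\Big(\frac{b_0}H,\ \pm\frac{\alpha_w}{\theta^2H},\ \mp\frac{\alpha_v}{\theta H}\Big)\in\R^d
\]
lies within $O(K^{-2})$ of the cone $\{b(1,h,\zeta):|b|\sim1\}$. As $j$ varies, $\zeta$ lies in boundedly overlapping balls of radius $O(K^{-1})$. The linear map $(X,Y,Z)\mapsto(X-\frac12\theta^2Y,Y,Z)$ is close to the identity, and it takes this cone into the standard cone $|Z|^2=2XY$.

Apply \eqref{e:BD} in the $d$ variables $(z\cdot u_0,w,v)$, and integrate in the remaining components of $z$. Up to a negligible error,
\[
\int_U\|A_u^\pm g\|_p^p\,du\lesssim K^{\kappa+\eps}\sum_j\int_{2U}\|A_u^\pm g_j\|_p^p\,du .
\]

By \eqref{e:osc}, the set $e(u,\spt\widehat g_j)$ has diameter at most $C\theta/K$ for each $u\in2U$. So \eqref{e:cover} applies with $V=2U$ and $\vartheta=C\theta/K$. The meridians through points of $2U$ make an angle $O(\theta)$ with $e_w$. Thus $V^+$ lies in a bounded dilate of $U$, and $|V^+|\lesssim|U|$. Since $\sum_j\|g_j\|_p^p\lesssim\|g\|_p^p$, the lemma follows.
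\end{proof}

\subsection*{Iterating the step}
If $\theta_0<K^3(\sigma H)^{-1/2}$, then Proposition \ref{p:piece} follows from Lemma \ref{l:fixed} with $\theta=1$. Otherwise, apply Lemma \ref{l:step} repeatedly, starting from $\theta_0$, until we reach a value $\theta_*$ with
\[
K^2(\sigma H)^{-1/2}\le\theta_*<K^3(\sigma H)^{-1/2}.
\]
By \eqref{e:rel}, $\theta_*\gtrsim R^{-1/2}$. We use \eqref{e:base} and the identity $(d-2)(p-2)-\kappa=2$ to get
\[
D(\theta_0)\lesssim\lambda^{O(\eps)}\theta_*^{-\kappa}\,\theta_*^{(d-2)(p-2)}R^{-(d-2)}\lesssim\lambda^{O(\eps)}(\sigma H)^{-1}R^{-(d-2)}.
\]

Finally, $e(u,\xi)$ is Lipschitz in $u$ with constant $O(\lambda/R)=O(1/\sigma)$. Split $B$ into $O(1)$ sets $V$ of diameter a small multiple of $\sigma$. For each $V$, split $g$ by Lemma \ref{l:fixed}(1) into $O(1)$ pieces to which \eqref{e:cover} applies with $\vartheta=\theta_0$. This proves Proposition \ref{p:piece}. \qed

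\section{Decomposition and Interpolation}\label{s:sum}

Here we prove Theorem \ref{t:weight}. If $\lambda\lesssim1$, or more generally if $\widehat g$ is supported in a fixed ball, then
\begin{equation}\label{e:low}
|A_ug(z)|\lesssim\int|g(y)|(1+|z-y|)^{-d-1}\,dy,
\end{equation}
and the estimate is immediate. So assume that $\lambda$ is large.

\subsection*{Defining the decomposition}
Let $\sigma_i=2^{-i}\sigma_0$, with $\sigma_0$ a small constant. Take nested partitions $\mathcal B_i$ of $\Sp$ into cells $B$ of diameter at most $10^{-3}\sigma_i$ and measure $\sim\sigma_i^{d-1}$. Choose $u_B\in B$, and let $B^*$ be the ball of radius $10^{-2}\sigma_i$ about $u_B$. Fix an even smooth function $\phi$ that equals one on $[-1,1]$ and is supported in $[-2,2]$. For $B\in\mathcal B_i$ put
\[
q_B(\xi)=\phi\Big(\frac{b(u_B,\xi)}{\sigma_i\lambda}\Big),\qquad r_B(\xi)=\phi\Big(\frac{a(u_B,\xi)}{\sigma_i\lambda}\Big).
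\]
Choose $I$ and $J$ with $\sigma_I\sim\lambda^{-1/2}$ and $\sigma_J\sim\lambda^{-1}$. If $B_i\in\mathcal B_i$ is the cell containing $u$, then
\[
1=(1-q_{B_0}-r_{B_0})+\sum_{i=1}^I(q_{B_{i-1}}-q_{B_i})+q_{B_I}+\sum_{i=1}^J(r_{B_{i-1}}-r_{B_i})+r_{B_J}.
\]
Each term is determined by a single cell. So we have $O(\log\lambda)$ families of multipliers $\{Q_B\}_{B\in\mathcal B_i}$, uniformly bounded on $L^\infty$, and it suffices to treat one family. Write $\sigma=\sigma_i$. For $u\in B^*$ and $\xi\in\spt Q_B\cap\spt\widehat g$, there are two possibilities.

\smallskip
\noindent\emph{Type 1: the first term and the $q$ terms.} Here $\lambda^{-1/2}\lesssim\sigma\lesssim1$, $a\sim\lambda$ and $|b|\sim\sigma\lambda$. For the last term $q_{B_I}$ we have only $|b|\lesssim\sigma\lambda$.

\smallskip
\noindent\emph{Type 2: the $r$ terms.} Here $\lambda^{-1}\lesssim\sigma\lesssim1$, $|b|\sim\lambda$ and $a\sim\sigma\lambda$. For the last term $r_{B_J}$ we have only $a\lesssim\sigma\lambda$.

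\subsection*{Summing over cells}
Fix $\xi$ with $|\xi|\sim\lambda$. The cells with $Q_B(\xi)\neq0$ have total measure $O(\sigma)$ in Type 1, and $O(\sigma^{d-1})$ in Type 2. Interpolating between $L^2$ and $L^\infty$ gives
\begin{equation}\label{e:orth}
\sum_B|B|\,\|Q_Bg\|_p^p\lesssim\|g\|_p^p\cdot\begin{cases}\sigma,&\text{Type 1},\\ \sigma^{d-1},&\text{Type 2}.\end{cases}
\end{equation}
Apply Proposition \ref{p:piece} on $B^*$, with $(R,H)=(\lambda,\sigma\lambda)$ in Type 1 and $(R,H)=(\sigma\lambda,\lambda)$ in Type 2. For the two last terms we have $\sigma H\sim1$, and the same bound holds for each fixed $u$. For $q_{B_I}$ this is Lemma \ref{l:fixed} with $\theta=1$, and for $r_{B_J}$ it holds because $A_u$ is an average. With \eqref{e:orth} we obtain
\begin{equation}\label{e:sum}
\sum_B\int_{B^*}\|A_uQ_Bg\|_p^p\,du\lesssim\lambda^{-(d-1)+\eps}\|g\|_p^p\cdot\begin{cases}\sigma^{-1},&\text{Type 1},\\ 1,&\text{Type 2}.\end{cases}
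\end{equation}

\subsection*{Passing to the measure $\nu$}
Let $L=\sigma\lambda$ in Type 1 and $L=\lambda$ in Type 2. In a chart on $B^*$, and for $\xi\in\spt Q_B\cap\spt\widehat g$,
\[
|\partial_u^\gamma\, m(a(u,\xi))|\lesssim L^{|\gamma|}.
\]
In Type 2 this holds because $m(a)$ is the Fourier transform of a measure parametrized smoothly by $u$. In Type 1 we have $a=(|\xi|^2-b^2)^{1/2}$. So the first derivatives of $a$ are $O(\sigma\lambda)$, and the higher ones are $O(\lambda)=O(L^2)$.

Let $\chi_B$ be a bump function equal to one on $B$ and supported in $B^*$, and put
\[
F_B(z,u)=\chi_B(u)A_uQ_Bg(z).
\]
Since $\sigma^{-1}\lesssim L$, the frequencies of $F_B$ in $u$ are $O(\lambda^\eps L)$, up to a negligible error. Its frequencies in $z$ satisfy $|\xi|\lesssim\lambda$ and $|\xi\cdot u_B|\lesssim L$.

Let $\mathcal T$ be a box in the $(z,u)$ variables with side $L^{-1}$ in the $d$ directions $(z\cdot u_B,u)$, and side $\lambda^{-1}$ in the other $d-1$ directions. Then $|F_B|^p$ is bounded by $\lambda^{O(\eps)}$ times its average against a rapidly decreasing weight adapted to $\mathcal T$. Up to a negligible error,
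\begin{equation}\label{e:dens}
\int_{\R^d\times B}|F_B|^p\,d\nu\lesssim\lambda^{O(\eps)}\,W\int_{B^*}\|A_uQ_Bg\|_p^p\,du,\qquad W=\sup\frac{\nu(\mathcal T)}{|\mathcal T|}.
\end{equation}
The supremum is over translates of $\mathcal T$, and $|\mathcal T|=L^{-d}\lambda^{-(d-1)}$.

In Type 2, $W\lesssim\lambda^{2d-1-t}$. So \eqref{e:sum} and \eqref{e:dens} give the factor $\lambda^{d-t}\le\lambda^{d-\Phi(t)}$.

In Type 1, the box $\mathcal T$ lies in one ball of radius $O(1/(\sigma\lambda))$. It is also covered by $O(\sigma^{-d})$ balls of radius $1/\lambda$. Hence
\[
\nu(\mathcal T)\lesssim\lambda^{-t}\sigma^{-\min(t,d)},\qquad W\lesssim\lambda^{2d-1-t}\sigma^{(d-t)_+},
\]
and we get the factor $\lambda^{d-t}\sigma^{(d-t)_+-1}$. Its maximum over $\lambda^{-1/2}\lesssim\sigma\lesssim1$ is comparable to
\[
\lambda^{d-t}\ \ (t\le d-1),\qquad\lambda^{\frac{d+1-t}2}\ \ (d-1\le t\le d),\qquad\lambda^{d+\frac12-t}\ \ (t\ge d).
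\]
In each case this is $\lambda^{d-\Phi(t)}$.

Suppose finally that the projection of $\nu$ to $\R^d$ has bounded density. Then $\nu(\mathcal T)\lesssim L^{-1}\lambda^{-(d-1)}$, so $W\lesssim L^{d-1}$. The factor is now $\sigma^{d-2}\le1$ in Type 1, and $1$ in Type 2. This proves Theorem \ref{t:weight}. \qed

\section{Maximal Operator}\label{s:max}

\subsection*{Upper bounds}
Choose a measurable function $u(x)$ that nearly attains the supremum defining $M_cg(x)$. Let $\nu$ be the image of Lebesgue measure under
\[
x\mapsto(x-cu(x),u(x)).
\]
A ball of radius $r$ has $\nu$-measure $O(r^d)$, and $d-\Phi(d)=\frac12$. For $\widehat g$ supported in $|\xi|\sim\lambda$, Theorem \ref{t:weight} gives
\[
\|M_cg\|_p\lesssim\lambda^{\frac1{2p}+\eps}\|g\|_p .
\]
If $c=0$, the projection of $\nu$ is Lebesgue measure, and we get $\|M_0g\|_p\lesssim\lambda^\eps\|g\|_p$. Summing over dyadic $\lambda$, and using \eqref{e:low} for the low frequencies, proves the positive parts of Theorem \ref{t:max}.

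\subsection*{Lower bounds}
The examples with $c>0$, and those in the next section, rest on one observation:
\begin{equation}\label{e:key}
\text{if }|h|\le\delta^{1/2},\text{ then }\Sigma(z+hu,u)\text{ lies within $\delta$ of the unit hypersphere about }z .
\end{equation}
Indeed, its points are at distance $\sqrt{1+h^2}$ from $z$.

Let $c>0$ and $g(y)=\phi((|y|-1)/\delta)$. Then $\|g\|_{W^{s,p}}\lesssim\delta^{1/p-s}$ for $s\ge0$. If $\big||x|-c\big|\le\delta^{1/2}$, take $u=x/|x|$ in \eqref{e:key} to see that $M_cg(x)\ge1$. Thus $\|M_cg\|_p\gtrsim\delta^{1/(2p)}$, and boundedness forces $s\ge\frac1{2p}$.

For $c=0$ we use a planar Nikodym set \cite{Davies,Falconer}. This is a null set $N\subset\R^2$ such that almost every $P\in\R^2$ lies on a line $\ell$ with $\ell\setminus\{P\}\subset N$. By Fubini's theorem, $\ell$ is not vertical for almost every $P$. The set
\[
E=\{y\in\R^d:(y_d,|y|^2-1)\in N\}
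\]
is null. For almost every $x$, the point $P=(x_d,|x|^2)$ has such a line, with slope $2h$, say. Let $\mathbf e_d$ be the last coordinate vector and put $u=(x-h\mathbf e_d)/|x-h\mathbf e_d|$.

For $y\in\Sigma(x,u)$ we have $|y-h\mathbf e_d|^2=|x-h\mathbf e_d|^2+1$. This says that $(y_d,|y|^2-1)\in\ell$. If $x$ is off the $\mathbf e_d$ axis, then $y_d\ne x_d$ for almost every $y\in\Sigma(x,u)$. So $E$ contains almost all of $\Sigma(x,u)$, for almost every $x$.

Take an open set of arbitrarily small measure containing $E$, and approximate its indicator from below by smooth functions. This shows that $M_0$ is unbounded on $L^p$ for every $p<\infty$, and completes the proof of Theorem \ref{t:max}. \qed

\section{Unions of Spheres}\label{s:union}

\subsection*{Lower bounds for the union}
Let $0<t'<t$. By Frostman's lemma \cite[Chapter 8]{Mattila}, $\F$ carries a nonzero compactly supported measure $\nu$ as in Theorem \ref{t:weight}, with exponent $t'$. Summing over dyadic frequencies gives
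\begin{equation}\label{e:sob}
\|A_ug(z)\|_{L^p(\nu)}\lesssim\|g\|_{W^{s,p}}\qquad\text{whenever }sp>d-\Phi(t').
\end{equation}

If $t>d+\frac12$, we may take $s=0$. By monotone convergence, \eqref{e:sob} extends to the indicator of an open set $O\supset E$. It gives $|O|\gtrsim1$, which proves part (1) of Theorem \ref{t:union}.

For part (2), fix $s>0$ as in \eqref{e:sob}, and suppose that $\dimH E<\beta<d-sp$. For any $k_0$ we can cover $E$ by dyadic cubes, with $N_k\le2^{k\beta}$ cubes of side $2^{-k}$ for each $k\ge k_0$. Let $g_k\ge0$ be a sum of bumps that is at least one on the cubes of side $2^{-k}$. Then $\|g_k\|_{W^{s,p}}^p\lesssim N_k2^{-k(d-sp)}$, and $\sum_kA_ug_k(z)\ge1$ on $\F$. By \eqref{e:sob},
\[
1\lesssim\sum_{k\ge k_0}2^{-k(d-sp-\beta)/p},
\]
which is false for large $k_0$. So $\dimH E\ge d-sp$. Letting $sp\to d-\Phi(t')$ and $t'\to t$ proves part (2).

The same argument, with Theorem \ref{t:max} in place of \eqref{e:sob}, gives the lower bounds in Corollary \ref{c:nik}.

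\subsection*{Sharpness of Theorem \ref{t:union}}
For $t=d-1$, take all the great codimension-two spheres of one unit hypersphere. Now fix $0<\beta\le1$, and put
\[
\beta_i=\frac{i}{i+1}\beta,\qquad \gamma=\min\{2\beta,\beta+\tfrac12\}.
\]
Let $\delta_i$ decrease to zero rapidly, and let $\ell_i=\delta_i^{\beta_i/d}$, so that $\ell_i\gg\delta_i^{1/2}$. Define the compact set
\[
\F=\Big\{(z,u):\ |z|\le1,\ \ \dist\big(z,\ \ell_i\Z^d+[-\delta_i^{1/2},\delta_i^{1/2}]u\big)\le\delta_i\text{ for all }i\Big\}.
\]
By \eqref{e:key}, for each $i$ the union $E$ lies within $2\delta_i$ of $O(\delta_i^{-\beta_i})$ unit hyperspheres. Hence $E$ is null and $\dimH E\le d-1+\beta$.

Fix $u$. We build a measure on the slice $\{z:(z,u)\in\F\}$, starting from the unit ball. Within each ball of generation $i-1$, consider the segments
\[
y+[-\delta_i^{1/2},\delta_i^{1/2}]u,\qquad y\in\ell_i\Z^d,
\]
that lie in the concentric ball of half the radius. The balls of generation $i$ have radius $\delta_i$ and are centered at $3\delta_i$-spaced points of these segments. Divide the mass equally among them.

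Let $\mu_{i-1}$ be the mass of a ball of generation $i-1$. A ball of radius $r\in[\delta_i,\delta_{i-1}]$ has mass at most
\[
C\mu_{i-1}(r/\delta_{i-1})^d\quad\text{if }r\ge\ell_i,\qquad\qquad C_{i-1}\,\delta_i^{\beta_i}\min\{1,r\delta_i^{-1/2}\}\quad\text{if }r\le\ell_i,
\]
where $C_{i-1}$ depends only on the earlier generations. The second bound is at most $C_{i-1}r^{\min\{2\beta_i,\beta_i+1/2\}}$. This is $r^{\gamma-o(1)}$ if $\delta_i$ decreases fast enough. In particular $\mu_{i-1}\le\delta_{i-1}^{\gamma-o(1)}$, and then the first bound is also $r^{\gamma-o(1)}$.

So every slice has dimension at least $\gamma$, and $\dimH\F\ge d-1+\gamma$ by \cite[Theorem 7.7]{Mattila}. Now $\Phi(d-1+\gamma)=d-1+\beta$, and $\Phi$ is strictly increasing. Parts (1) and (2) therefore force
\[
\dimH\F=d-1+\gamma,\qquad\dimH E=d-1+\beta.
\]
As $\beta$ ranges over $(0,1]$, the number $d-1+\gamma$ ranges over $(d-1,d+\frac12]$. This proves part (3). \qed

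\subsection*{Sharpness of Corollary \ref{c:nik}}
Let $c>0$. It suffices to construct a compact set that works for all $x\in[0,1]^d$, and then to take its integer translates. We define finite-valued functions $u_i:[0,1]^d\to\Sp$ and scales $\delta_i$. Start with $u_0$ constant and $\delta_0$ small.

Given $u_i$ and $\delta_i$, let $\eta$ be a small multiple of $c\,\delta_i$. Split the cube into finitely many pieces of diameter at most $\eta$ on which $u_i$ is constant. Choose $\delta=\delta_{i+1}$ so small that $\delta\le\delta_i/2$, $\delta^{1/2}\le\eta$, and there are at most $\delta^{-1/(i+1)}$ pieces.

In each piece fix a point $x_0$, and put $z_r=x_0-(c-r)u_i(x_0)$. For $x$ in the piece and $|r|\le2\eta$, the distance $|x-z_r|$ differs from $c-r$ by at most $\eta$. By the intermediate value theorem, there is an $r\in\delta^{1/2}\Z$ with $|r|\le2\eta$ and
\[
\big||x-z_r|-c\big|\le\delta^{1/2}.
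\]
Let $u'(x)=(x-z_r)/|x-z_r|$. Then $|u'(x)-u_i(x)|\lesssim\eta/c$. By \eqref{e:key}, $\Sigma(x-cu'(x),u'(x))$ lies within $\delta$ of the unit hypersphere about $z_r$. Each piece uses $O(\delta^{-1/2})$ such hyperspheres. Round $u'$ to a $\delta/2$-net of $\Sp$ to obtain $u_{i+1}$.

We have $|u_{i+1}-u_i|\le\delta_i$, so $u_i$ converges to a function $u$ with $|u-u_i|\le2\delta_i$. Let $E$ be the closure of $\bigcup_x\Sigma(x-cu(x),u(x))$. For each $i\ge1$, the set $E$ is covered by $O(\delta_i^{-(d-1)-\frac12-\frac1i})$ balls of radius $\delta_i$. Hence $\dimH E\le d-\frac12$. \qed

\appendix

\section{Derivation of the bounds \eqref{e:holo} and \eqref{e:grad}}\label{a:phase}

Let $\xi$ satisfy \eqref{e:size} at $u_0$, with $|e(u_0,\xi)-e_0|\lesssim\theta$. Put
\[
a_w=\xi\cdot e_w=a_0\cos w-b_0\sin w,\qquad b_w=\xi\cdot u_w=b_0\cos w+a_0\sin w,\qquad\eta=\pi\xi .
\]
Then $a_0\sim R$, $|b_0|\sim H$ and $|\eta|\lesssim\theta R$. At $u=u(w,v)$ we have $b=\sqrt{1-v\cdot v}\,b_w+\eta\cdot v$. Since $|\xi|^2=a_w^2+b_w^2+|\eta|^2$,
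\[
a^2=a_w^2+|\eta|^2+\mathcal N,\qquad \mathcal N=b_w^2\,v\cdot v-2\sqrt{1-v\cdot v}\;b_w\,\eta\cdot v-(\eta\cdot v)^2 .
\]

Now let $w$ and $v$ be complex, with $|w|<\eps_1\sigma$ and $|v|<\eps_1\sigma\theta$. By \eqref{e:rel},
\[
|b_w|\lesssim H+\sigma R\lesssim H,\qquad|a_w-a_0|\lesssim\eps_1(\sigma^2R+\sigma H)\lesssim\eps_1\sigma H,
\]
and
\[
|\mathcal N|\lesssim\eps_1\big(\sigma^2\theta^2H^2+\sigma\theta^2HR+\sigma^2\theta^4R^2\big)\lesssim\eps_1\theta^2\sigma HR .
\]
Thus $a^2-a(u_0,\xi)^2=O(\eps_1\sigma HR)=O(\eps_1R^2)$. For small $\eps_1$, the square root $a$ is holomorphic, $|a+a_w|\sim R$, and $|a-a(u_0,\xi)|\lesssim\sigma H$.

Since $\psi=a-a_w=(|\eta|^2+\mathcal N)/(a+a_w)$, we get
\[
\psi-\psi(0,0)=\frac{\mathcal N}{a+a_w}+|\eta|^2\Big(\frac1{a+a_w}-\frac1{a(u_0,\xi)+a_0}\Big)=O(\theta^2\sigma H).
\]
This proves \eqref{e:holo}.

At $(w,v)=(0,0)$ we have $\partial_wa_w=-b_0$, $\partial_w\mathcal N=0$ and $\nabla_v\mathcal N=-2b_0\eta$. Therefore
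\[
\partial_w\psi=b_0\Big(1-\frac{a_0}{a}\Big),\qquad \nabla_v\psi=-\frac{b_0\eta}{a},
\]
which is \eqref{e:grad}. \qed

\end{document}
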